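# A short proof of the $n^{2/3}$ bound for lines in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that an $n$-point metric space with no universal line has $\Omega(n^{2/3})$ lines. We give a short, self-contained proof, with the explicit bound $(n/10)^{2/3}$. The proof extends to pseudometric betweenness.

## 1. Introduction

Three points of a metric space $(V,d)$, not necessarily distinct, are *collinear* if they can be named $r,s,t$ so that $d(r,s)+d(s,t)=d(r,t)$. The *line* $\overline{xz}$ generated by distinct points $x,z$ is the set of all points collinear with them. A line is *universal* if it equals $V$.

Chen and Chvátal [2] conjectured that an $n$-point metric space with no universal line has at least $n$ lines, and proved the bound $\log_2 n$. Aboulker, Chen, Huzhang, Kapadia and Supko [1] proved $\Omega(n^{1/2})$. They also proved $\Omega(n^{4/7})$ for graph metrics and $\Omega(n^{2/5})$ in the more general setting of pseudometric betweenness. The best known bound for metric spaces is $\Omega(n^{2/3})$, due to Huang [3] (see [5] for a recent account). Huang's is the only proof of it that I know.

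**Theorem.** *A metric space with $n\ge2$ points and no universal line has more than $(n/10)^{2/3}$ lines.*

**What is new.** The exponent is Huang's, and the contribution here is a simpler proof. Huang classifies the relative positions of two pairs generating the same line into five types and splits these pairs into levels. Within each level, Huang constructs by induction a collinear ordering of every component of interlocking pairs, and then compares the components.

We need none of this structure, nor the bound on the length of a geodesic used in [1, 3]. With $m$ the number of lines, we discard $O(nm^{3/2})$ pairs of points. If a remaining pair generates $L$, then each of its two points is determined by $L$, one other line, and one bit. So only $O(m^3)$ pairs remain, and $n=O(m^{3/2})$.

Sections 2 and 3 contain the whole proof. Section 4 extends the theorem to pseudometric betweenness, improving the exponent $2/5$ of [1] to $2/3$.

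**Borrowed ideas.** The orders $\le_a$ and the argument for Lemma 1 come from [1, Theorem 2.3]. Joining a point of a geodesic to a point off one of its lines is a device from [1, Lemma 2.2], with a precursor in [4]. As in [1, 3], we count pairs according to the line they generate. Lemma 3 plays the role of Huang's lemma that a "special line" avoids the points of $L$ outside its component.

## 2. Notation

Write $[v_0v_1\dots v_k]$, and call the sequence a *geodesic*, if $d(v_0,v_k)=\sum_{i=1}^k d(v_{i-1},v_i)$. Repeated points are allowed. Put $I(r,t)=\{s:[rst]\}$. We use the following immediate rules without comment:

- Reversing a geodesic, or deleting terms from it, gives a geodesic.
- If $r,t$ are consecutive terms of a geodesic and $[rst]$, then inserting $s$ between them gives a geodesic.
- $[rrs]$ always holds, and $[rsr]$ holds only if $r=s$.

In particular, a geodesic cannot backtrack:

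**(A)** *If $[wcr]$ and $[wcs]$ with $c\ne w$, then $[rws]$ is false.*

Indeed, otherwise $[rcwcs]$ holds, and hence $[cwc]$.

For a point $a$, write $r\le_a s$ if $[ars]$. Since $[ars]$ and $[ast]$ give $[arst]$, this is a partial order on $V$.

**(B)** *If $\le$ is the order $\le_a$ or its reverse, and $r\le t$, then $I(r,t)=\{s:r\le s\le t\}$.*

For $\le_a$, both conditions on $s$ are equivalent to $[arst]$. The statement for the reverse order follows because $I(r,t)=I(t,r)$.

## 3. Proof of the theorem

Let $m$ be the number of lines. For a point $x$ and a line $L$, let
$$N(x,L)=\{z\neq x:\overline{xz}=L\},$$
ordered by $\le_x$. Call an ordered pair $(x,z)$ of distinct points *bad* if $z$ is minimal or maximal in $N(x,\overline{xz})$, and *good* otherwise.

**Lemma 1.** *There are at most $4nm^{3/2}$ bad pairs.*

*Proof.* Let $S$ be an antichain in $N(x,L)$. Distinct $r,s\in S$ satisfy $s\in\overline{xr}$, but neither $[xrs]$ nor $[xsr]$, so $[rxs]$. By (A) with $c=x$, no three distinct points of $S$ are collinear. The pairs in $S$ therefore generate distinct lines, so $\binom{|S|}2\le m$ and $|S|\le2\sqrt m$.

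Apply this to the minimal elements and to the maximal elements of each of the $nm$ sets $N(x,L)$. ∎

Next, a single order orients all the good pairs that generate a given line.

**Lemma 2.** *Every line $L$ has a point $a$ such that $x$ and $z$ are comparable in $\le_a$ whenever $(x,z)$ is good and $\overline{xz}=L$.*

*Proof.* Choose $a,b\in L$ with $d(a,b)$ maximum, and let $(x,z)$ be a good pair generating $L$. Since $z$ is not maximal in $N(x,L)$, some $q\in L\setminus\{z\}$ satisfies $[xzq]$. Thus $d(x,z)<d(x,q)\le d(a,b)$.

Suppose $x,z$ are incomparable in $\le_a$. As $a\in\overline{xz}$, we have $[xaz]$ with $a\ne x,z$. If $[bxz]$, then $[baz]$, so $d(b,z)>d(a,b)$, which is impossible. Similarly $[bzx]$ is impossible. Hence $[xbz]$, and
$$2d(a,b)\le d(a,x)+d(x,b)+d(a,z)+d(z,b)=2d(x,z),$$
a contradiction. ∎

The next lemma is the only place where we use that no line is universal.

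**Lemma 3.** *Let $(x,z)$ be good and $L=\overline{xz}$. There are a line $M$ and a point $y\in M\cap L$ such that*
$$y\ne x,\qquad I(y,z)=\{y,z\},\qquad M\cap L\subseteq I(x,z)\setminus\{z\}.$$

*Proof.* Since $z$ is not minimal in $N(x,L)$, there is $p\ne x,z$ with $[xpz]$ and $\overline{xp}=L$. Let $y$ be a point of $I(p,z)\setminus\{z\}$ nearest to $z$ (possibly $y=p$). Then $[xpyz]$, $y\ne x$ and $I(y,z)=\{y,z\}$. Choose $u\notin\overline{yz}$ and put $M=\overline{uy}$. Then $y\in M\cap L$ and $z\notin M$.

Suppose some $w\in M\cap L$ is not in $I(x,z)$. As $w\in\overline{xz}$, one of the two row headings below holds. As $w\in\overline{uy}$, one of the three column headings holds. Each entry follows from its row and column by inserting and deleting terms.

| | $[uwy]$ | $[wuy]$ | $[wyu]$ |
|---|---|---|---|
| $[wxpyz]$ | $[uxp]$ | $[uyz]$ | $[xpu]$ |
| $[xpyzw]$ | $[uzy]$ | $[xpu]$ | $[zyu]$ |

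Three of the entries contradict $u\notin\overline{yz}$. The other three give $u\in\overline{xp}=\overline{xz}$. This forces $[xuz]$, since $[uxz]$ or $[xzu]$ would put $u$ on $\overline{yz}$. Now these three cases fail as well:

- In the first row, $[wxu]$ and $[wxy]$ hold, so $[uwy]$ contradicts (A).
- In the first row, $[wuz]$ holds, so $[wyu]$ gives $[yuz]$, contradicting $u\notin\overline{yz}$.
- In the second row, $[wzu]$ holds, so $[wuy]$ gives $[zuy]$, contradicting $u\notin\overline{yz}$. ∎

Let $T(L)$ be the set of points $z$ for which some good pair $(x,z)$ generates $L$. The key step is that $z$ can be recovered from $M$ and one bit.

**Lemma 4.** *Every line $L$ satisfies $|T(L)|\le2m$.*

*Proof.* Fix $a$ as in Lemma 2. Given a good pair $(x,z)$ generating $L$, take $M$ and $y$ from Lemma 3. Let $\le$ be whichever of $\le_a$ and its reverse has $x<z$. We claim that $z$ is the least element of
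$$U=\{t\in L:\ w<t\text{ for all }w\in M\cap L\}.$$
This proves the lemma, since there are at most $m$ choices for $M$ and two for $\le$.

By Lemma 3 and (B), we have $z\in U$ and $x<y<z$. Let $t\in U$. Then $x<y<t$. Thus $[xyt]$ and $[xyz]$ hold, and (A) excludes $[txz]$. Since $t\in\overline{xz}$, either $[xtz]$ or $[xzt]$, so (B) gives $t\le z$ or $z\le t$. But $y<t<z$ would contradict $I(y,z)=\{y,z\}$. Hence $z\le t$. ∎

*Proof of the theorem.* If $(x,z)$ and $(z,x)$ are both good, then $x$ and $z$ both lie in $T(\overline{xz})$. By Lemmas 1 and 4,
$$\binom n2\le 4nm^{3/2}+m\binom{2m}2 .$$
With $s=m^{3/2}\ge1$, this gives $n(n-1)\le 8ns+4s^2$. If $s\le n/10$, then $n\ge10$, so the left side is at least $0.9n^2$, while the right side is at most $0.84n^2$. Hence $m^{3/2}>n/10$. ∎

## 4. Extension to pseudometric betweenness

A *pseudometric betweenness* [1] on $V$ is a set $\mathcal B$ of ordered triples of distinct points with two properties:

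- If $abc\in\mathcal B$, then $cba\in\mathcal B$ and $bac\notin\mathcal B$.
- If $abc,ace\in\mathcal B$, then $abe,bce\in\mathcal B$.

Write $[rst]$ if $rst\in\mathcal B$ or $s\in\{r,t\}$. Three points are collinear if they can be named $r,s,t$ so that $[rst]$, and lines are defined as before.

**Proposition.** *A pseudometric betweenness with $n\ge2$ points and no universal line has more than $(n/10)^{2/3}$ lines.*

*Proof.* Call a sequence a geodesic if $[rst]$ holds for each of its three-term subsequences $r,s,t$. The first and third rules of Section 2 are immediate. Also,
$$[abc]\text{ and }[ace]\quad\text{imply}\quad[abe]\text{ and }[bce]. \tag{$*$}$$
This is trivial if $b\in\{a,c\}$ or $c\in\{a,e\}$, and is an axiom otherwise.

To check the insertion rule, suppose $[v_0\dots v_k]$ and $[v_isv_{i+1}]$. For $h\le i<j$, two applications of $(*)$ give $[v_isv_j]$ and then $[v_jsv_h]$. For $i<j<l$, applying $(*)$ to $[v_isv_j]$ and $[v_iv_jv_l]$ gives $[sv_jv_l]$. Symmetrically, $[v_gv_hs]$ holds for $g<h\le i$. So all three rules hold, and with them (A) and (B).

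Distances appear in only two places in Section 3. In Lemma 3, choose $y$ instead to be a $\le_z$-minimal element of $I(p,z)\setminus\{z\}$. Then again $I(y,z)=\{y,z\}$.

In Lemma 2, replace $d(r,s)$ by the symmetric function $\mu(r,s)=|I(r,s)\cap L|$. That proof needs only the following two properties.

1. *If $r,s,t\in L$, $[rst]$ and $s\neq t$, then $\mu(r,s)<\mu(r,t)$.* Indeed, $I(r,s)\subseteq I(r,t)\setminus\{t\}$.
2. *If $\overline{xz}=L$ and $a,b\in I(x,z)$, then $\mu(a,b)\le\mu(x,z)$.* Indeed, each $w\in L\setminus I(x,z)$ satisfies $[wca]$ and $[wcb]$ for some $c\in\{x,z\}$, so $w\notin I(a,b)$ by (A).

The rest of the proof is unchanged. ∎
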